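\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\hL}{\hat{L}}

\begin{document}

\title{A short proof of the coisotropic embedding theorems in Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo and Zambon that a
pre-Poisson submanifold is coisotropic in a cosymplectic submanifold,
which is unique up to neighborhood equivalence. It consists of one lemma
of linear algebra and the flow along the kernel of a Dirac structure on a
cylinder. The ambient manifold only needs to be Dirac. Taking it to be a
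cotangent bundle, we obtain as special cases their embedding theorem for
Dirac manifolds and the corresponding uniqueness theorem of Geudens.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Symplectic geometry offers two classical ways to pass from a constant
rank condition to a coisotropic submanifold. A submanifold on which the
symplectic form has constant rank becomes coisotropic once the ambient
space is cut down to a suitable symplectic submanifold (Marle \cite{Ma}).
An abstract manifold with a closed 2-form of constant rank becomes
coisotropic once a suitable symplectic manifold is built around it (Gotay
\cite{Go}).

Cattaneo and Zambon \cite{CZ} found Poisson versions of both facts. Let
$(P,\Pi)$ be a Poisson manifold, with associated map
$\sharp\colon T^*P\to TP$, and let $C$ be a submanifold, with conormal
bundle $N^*C$. One calls $C$ \emph{coisotropic} if
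$\sharp N^*C\subset TC$, \emph{cosymplectic} if
$TC\oplus\sharp N^*C=TP|_C$, and \emph{pre-Poisson} if $TC+\sharp N^*C$
has constant rank. The last condition goes back to Calvo and Falceto
\cite{CaFa}; see \cite{CFM} for a textbook account of these submanifolds.
The main theorem of \cite{CZ} (Thm.~3.3, Lemma 4.1 and Thm.~4.3 there)
reads as follows.

\begin{quote}
\textbf{Theorem A.} Let $C$ be a submanifold of a Poisson manifold.
\begin{itemize}
\item[a)] Some cosymplectic submanifold contains $C$ coisotropically iff
$C$ is pre-Poisson.
\item[b)] Any two such cosymplectic submanifolds are neighborhood
equivalent.
\end{itemize}
\end{quote}

The counterpart of Gotay's theorem is the following.

\begin{quote}
\textbf{Theorem B.} Let $(M,L)$ be a connected Dirac manifold.
\begin{itemize}
\item[a)] $M$ has a coisotropic embedding in a Poisson manifold, inducing
$L$, iff the rank of $L\cap TM$ is constant.
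\item[b)] Any two such Poisson manifolds of dimension
$\dim M+\operatorname{rk}(L\cap TM)$ are neighborhood equivalent.
\end{itemize}
\end{quote}

Part a) is Thm.~8.1 of \cite{CZ}. Part b) was conjectured there, with
partial results, and was proved by Geudens \cite{Ge}.

These statements were obtained by three separate arguments. For Theorem
A, \cite{CZ} classifies the Poisson-Dirac subspaces in which a given
subspace is coisotropic, extends a path of subbundles along $C$ to a path
of submanifolds, and solves for a time-dependent Hamiltonian on $P$ whose
flow follows that path. For Theorem B a) it applies Gotay's theorem to
each presymplectic leaf. In \cite{Ge}, Theorem B b) is deduced from a
normal form constructed with Poisson sprays and dual pairs.

In the first part of this note (sections \ref{exist} and \ref{uniq}) we
prove Theorem A by expressing everything through the space
$$K(C)=L\cap(TC\oplus N^*C),$$
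where $L$ is the graph of $\sharp$. A submanifold $\tP\supset C$ has the
required properties near $C$ exactly when the normal bundle of $C$ in
$\tP$ is dual to $K(C)$. In a tubular neighborhood of $C$ this says that
$\tP$ is a graph over one fixed subbundle, which settles existence. For
uniqueness we scale the graph linearly and pull $L$ back to the cylinder
parametrizing the homotopy. Because $L$ is isotropic, the pullback has a
kernel transverse to the slices of the cylinder. The flow along this
kernel is the desired Poisson diffeomorphism.

This proof needs no leaves, no Poisson-Dirac subspaces, no extension of
paths of subbundles and no Hamiltonian. In particular it never uses that
$L$ is the graph of a bivector. In the second part (sections
\ref{dexist} and \ref{duniq}) we observe that, as a result, Theorem B
needs no argument of its own: it is Theorem A inside a cotangent bundle.
The three cases are listed below.

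\medskip
\begin{center}
\begin{tabular}{l|l|l|l}
& ambient space & submanifold & $K$\\
\hline
Thm.~A & $P$ & $C$ & $(TC+\sharp N^*C)^{\circ}$\\
Thm.~B a) & $T^*M$ & $M$ & $L\cap TM$\\
Thm.~B b) & $T^*P$ & $M$ & graph of $\sharp|_{N^*M}$
\end{tabular}
\end{center}
\medskip

Several ingredients come from earlier work. Extending $C$ along a
complement, the model of Remark \ref{model} and the necessity argument in
Thm.~\ref{Ba} are from \cite{CZ}. Comparing two transversals through a
path is Weinstein's idea \cite{We}, also used in \cite{CZ}, and flowing
along a kernel on a cylinder is a familiar form of Moser's argument for
closed 2-forms. Closest to our Prop.~\ref{flow} is the work of Bursztyn,
Lima and Meinrenken \cite{BLM}. They pull a Dirac structure back to a
family of transversals and identify its members up to gauge
transformations, and they also consider cosymplectic submanifolds of Dirac
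manifolds. When $C$ is a point, Thm.~\ref{Ab} is the uniqueness of the
transverse Poisson structure, due in the Dirac case to Dufour and Wade
\cite{DW}. What we add is the criterion of Lemma \ref{LA} and the reduction
of all the statements above to a single flow. As far as we know, it had
not been noticed that Theorem B is a case of the Dirac version of Theorem
A.

\medskip
\textbf{Conventions:} Submanifolds are embedded, and need be neither
compact nor closed. Two Poisson manifolds containing $C$ are
\emph{neighborhood equivalent} if there is a Poisson diffeomorphism
between open neighborhoods of $C$ which is the identity on $C$.
Annihilators are denoted by ${}^{\circ}$.

\section{Basic definitions}\label{def}

A \emph{Dirac structure} \cite{Cou} on a manifold $P$ is a subbundle
$L\subset TP\oplus T^*P$ of rank $\dim P$ which is isotropic for the
pairing $\langle(v,\xi),(w,\eta)\rangle=\xi(w)+\eta(v)$, and whose
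sections are closed under the bracket
\begin{equation}\label{bracket}
[(v,\xi),(w,\eta)]=([v,w],\mathcal{L}_v\eta-i_wd\xi).
\end{equation}
On a vector space only the conditions on rank and isotropy are imposed.
The Dirac structures with $L\cap TP=0$ are the graphs
$L_{\Pi}=\{(\sharp\xi,\xi)\}$ of Poisson structures.

For a smooth map $f\colon Q\to P$ and a closed 2-form $B$ on $P$, the
\emph{pullback} and the \emph{gauge transformation} of $L$ are
$$f^*L=\{(v,f^*\xi):(f_*v,\xi)\in L\},\qquad
\tau_BL=\{(v,\xi+i_vB):(v,\xi)\in L\}.$$
The formulas show that $(f\circ g)^*L=g^*f^*L$ and
$f^*\tau_BL=\tau_{f^*B}f^*L$. We quote only two facts from Dirac geometry
(see \cite{Bu} or Section 2 of \cite{Me}):
\begin{itemize}
\item $\tau_BL$ is a Dirac structure;
\item $f^*L$ is a Dirac structure if $f$ is \emph{transverse} to $L$,
meaning that $(0,\xi)\in L$ and $f^*\xi=0$ imply $\xi=0$.
\end{itemize}

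\begin{defi}\label{defK}
For a submanifold $C$ of a Dirac manifold $(P,L)$ let
$$K(C):=L\cap(TC\oplus N^*C).$$
We say that $C$ is \emph{cosymplectic} if $K(C)=0$, and \emph{pre-Poisson}
if $K(C)$ has constant rank and $L\cap TC=0$.
\end{defi}

For $L=L_{\Pi}$ these are the notions of the introduction. Indeed in that
case $L\cap TC=0$ is automatic, and $(\sharp\xi,\xi)\mapsto\xi$ identifies
$K(C)$ with $N^*C\cap\sharp^{-1}TC=(TC+\sharp N^*C)^{\circ}$. If this
vanishes, the sum $TC+\sharp N^*C=TP|_C$ is direct for dimension reasons.

Counting ranks, a submanifold $\tP$ is cosymplectic at a point iff at that
point
\begin{equation}\label{split}
TP\oplus T^*P=L\oplus(T\tP\oplus N^*\tP).
\end{equation}
This is an open condition, also when $\tP$ varies in a smooth family. If
$K(\tP)=0$, then the inclusion of $\tP$ is transverse to $L$ and the
pullback of $L$ meets $T\tP$ trivially. So the pullback is a Poisson
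structure on $\tP$; for $L=L_\Pi$ it is the usual induced one.

\begin{defi}
A \emph{thickening} of $C$ is a cosymplectic submanifold of $(P,L)$ that
contains $C$ as a coisotropic submanifold.
\end{defi}

\section{Existence of thickenings for pre-Poisson submanifolds}\label{exist}

All the linear algebra we need is contained in the next lemma. For a
subspace $C$ of a Dirac vector space we write
$K(C)=L\cap(C\oplus C^{\circ})$.

\begin{lemma}\label{LA}
Let $C\subset W$ be subspaces of a Dirac vector space $(P,L)$. Then $W$ is
cosymplectic and contains $C$ coisotropically iff the map
$$\kappa\colon K(C)\to(W/C)^*,\qquad (v,\xi)\mapsto\xi|_W$$
is bijective.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is bijective, and let $(w,\eta)\in K(W)$. For every
$(v,\xi)\in K(C)$ isotropy gives $\xi(w)=-\eta(v)=0$. As $\kappa$ is
surjective, this forces $w\in C$. But then $(w,\eta)\in\ker\kappa=0$.
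Hence $W$ is cosymplectic.

For both implications we may therefore assume $K(W)=0$. Then $\kappa$ is
injective, since $\ker\kappa\subset K(W)$. The Poisson structure of $W$
sends $\alpha\in W^*$ to the unique vector $\sharp_W\alpha\in W$ such that
$(\sharp_W\alpha,\xi)\in L$ for some extension $\xi$ of $\alpha$. So an
$\alpha$ that annihilates $C$ lies in the image of $\kappa$ iff
$\sharp_W\alpha\in C$. Thus $\kappa$ is surjective iff $C$ is coisotropic
in $W$.
\end{proof}

Since eq.~\eqref{split} is an open condition, the lemma has the following
global form: a submanifold $\tP\supset C$ is a thickening near $C$ iff
\begin{equation}\label{crit}
\kappa\colon K(C)\to(T\tP|_C/TC)^*\quad\text{is bijective at every point of }C.
\end{equation}
For $L=L_{\Pi}$ the next statement is Theorem A a).

\begin{thm}\label{Aa}
A submanifold $C$ of a Dirac manifold $(P,L)$ has a thickening iff it is
pre-Poisson.
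\end{thm}

\begin{proof}
If \eqref{crit} holds, then $K(C)$ has rank $\dim\tP-\dim C$ and
$L\cap TC\subset\ker\kappa=0$.

Conversely, let $C$ be pre-Poisson. Then $K(C)$ is a smooth bundle, being
a constant rank intersection of smooth bundles, and it projects
injectively to $N^*C$. Let $V\subset NC:=TP|_C/TC$ be the annihilator of
its image. Then $\kappa$ is the transpose of the natural map
$T\tP|_C/TC\to NC/V$, so \eqref{crit} becomes
\begin{equation}\label{compl}
(T\tP|_C/TC)\oplus V=NC.
\end{equation}
Choose a subbundle $R$ with $R\oplus V=NC$. By the tubular neighborhood
theorem we can identify a neighborhood of $C$ in $P$ with the total space
of $R\oplus V$, inducing the identity on $C$ and on $NC$. The submanifold
$R$ satisfies \eqref{compl}, so near $C$ it is a thickening.
\end{proof}

\section{Uniqueness of thickenings for pre-Poisson submanifolds}\label{uniq}

We first show that a deformation of a cosymplectic submanifold does not
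change its Poisson structure near the points that stay fixed.

\begin{prop}\label{flow}
Let $(P,L)$ be a Dirac manifold and $h\colon U\times\RR\to P$ a smooth
family of embeddings $h_t$, with images $\tP_t$. Let $C\subset U$ be such
that, for all $x\in C$, the point $h_t(x)$ is independent of $t$ and every
$\tP_t$ is cosymplectic there. Then there is a diffeomorphism $\psi$
between neighborhoods of $C$ in $U$, equal to the identity on $C$, with
$$h_0^*L=\psi^*h_1^*L.$$
\end{prop}

\begin{proof}
The points $(y,t)$ such that $\tP_t$ is cosymplectic at $h_t(y)$ form an
open set $S\supset C\times\RR$. On $S$ each $h_t$ is transverse to $L$,
hence so is $h$, and $D:=h^*L$ is a Dirac structure there.

Decompose $(h_*\partial_t,0)$ according to eq.~\eqref{split} for $\tP_t$.
Its component in $L$ depends smoothly on the point of $S$ and has the form
\begin{equation}\label{Z}
(h_*Z,\xi),\qquad\text{where }Z-\partial_t\in TU\text{ and }\xi\in N^*\tP_t.
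\end{equation}
The covector $h^*\xi$ vanishes on $TU$ because $\xi$ is conormal, and on
$Z$ because $L$ is isotropic. So $h^*\xi=0$, that is, $(Z,0)$ is a section
of $D$. By eq.~\eqref{bracket} the bracket with $(Z,0)$ is the Lie
derivative $\mathcal{L}_Z$. Hence $\mathcal{L}_Z$ preserves the sections of
$D$, and the flow of $Z$ preserves $D$.\footnote{If $e_i$ is a local frame
of $D$, then $\mathcal{L}_Ze_i=\sum_ja_{ij}e_j$. So at each point the
pullbacks of the $e_i$ by the flow solve a linear ODE, and their span does
not change.}

On $C\times\RR$ we have $h_*\partial_t=0$, hence $Z=\partial_t$ and
$\xi=0$. The time-one flow of $Z$ is therefore defined near
$C\times\{0\}$. Since $dt(Z)=1$, it restricts to a map
$(y,0)\mapsto(\psi(y),1)$, where $\psi$ is a diffeomorphism between
neighborhoods of $C$ that fixes $C$ pointwise. The pullback of $D$ to the
slice at time $t$ is $h_t^*L$, so $h_0^*L=\psi^*h_1^*L$.
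\end{proof}

For $L=L_{\Pi}$ the next statement is Theorem A b).

\begin{thm}\label{Ab}
Any two thickenings of a submanifold $C$ of a Dirac manifold $(P,L)$ are
neighborhood equivalent.
\end{thm}

\begin{proof}
We work in the tubular neighborhood $R\oplus V$ from the proof of
Thm.~\ref{Aa}, and compare an arbitrary thickening $\tP$ with $R$.
Condition \eqref{compl} says exactly that the projection $\tP\to R$ along
$V$ is a local diffeomorphism at the points of $C$. This projection is the
identity on $C$, so after shrinking $\tP$ it is a diffeomorphism onto an
open set $U\subset R$.\footnote{Fix a norm on $NC$. Cover $C$ by sets
$\{y\in\tP\cap NC|_O:|y|<\varepsilon\}$, with $O\subset C$ open, on which
the projection is an open embedding. Two points of their union with the
same image lie in the same fiber of $NC$. Of two such sets containing
them, the one with the larger $\varepsilon$ then contains both, so the
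points coincide.}
Thus $\tP=\{r+s(r):r\in U\}$ for a smooth fiber-preserving map
$s\colon U\to V$ that vanishes on $C$. Put
$$h_t(r):=r+t\,s(r).$$
Each $h_t$ is the identity on $C$. Its image is a graph over $U$, so it
satisfies \eqref{compl} and is cosymplectic along $C$. Hence
Prop.~\ref{flow} applies, and $h_1\circ\psi$ is a neighborhood equivalence
from $R$ to $\tP$.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
When $P$ is Poisson, the equivalence in \cite{CZ} is the restriction of a
Poisson diffeomorphism between neighborhoods of $C$ in $P$, as is stated
explicitly in \cite{CZbis}. The same holds for ours. With $\xi$ as in
eq.~\eqref{Z}, set
$$H_t(r+v):=\xi_{(r,t)}\big(v-t\,s(r)\big),\qquad (r,t)\in S,$$
viewing elements of $V$ as tangent vectors to the fibers of
$R\oplus V\to R$. Along $\tP_t$ we have $dH_t=\xi$, since both sides vanish
on $T\tP_t$ and they agree on $V$. Hence $\sharp dH_t=h_*Z$ along $\tP_t$,
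and this vanishes on $C$. So the time-one flow of $\sharp dH_t$ is defined
near $C$ and extends $h_1\circ\psi$.
\end{remark}

\section{Existence of embeddings for Dirac manifolds}\label{dexist}

A \emph{coisotropic embedding} of a Dirac manifold $(M,L)$ is an embedding
$i$ in a Poisson manifold $(P,\Pi)$ with coisotropic image and with
$i^*L_{\Pi}=L$. To produce one from Thm.~\ref{Aa} we only need an ambient
space.

For any Dirac manifold $(Q,L)$, the cotangent bundle $p\colon T^*Q\to Q$
carries the Dirac structure
$$\hL:=\tau_{\omega}\,p^*L,$$
where $\omega=-d\theta$ and $\theta$ is the tautological 1-form. (If $L$
is the graph of a closed 2-form, this is the usual cotangent bundle with a
magnetic term.) We identify $Q$ with the zero section. Since $\omega$
pulls back to zero there, $\hL$ pulls back to $L$.

Along $Q$ we have $T(T^*Q)=TQ\oplus T^*Q$. The elements of $\hL$ whose
vector part is tangent to $Q$ are the pairs $(v,\hat{\xi})$ with
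$(v,\xi)\in L$ and $\hat{\xi}=p^*\xi+i_v\omega$, that is,
\begin{equation}\label{hat}
\hat{\xi}(w,b)=\xi(w)+b(v),\qquad (w,b)\in TQ\oplus T^*Q.
\end{equation}
In particular $\hat{\xi}=0$ implies $v=0$, and $\hat{\xi}|_{TQ}=\xi$. So for
any submanifold $C\subset Q$, writing $\hat{K}(C)$ for the space of
Def.~\ref{defK} computed in $(T^*Q,\hL)$, we have
\begin{equation}\label{Khat}
\hL\cap TC=0,\qquad
\hat{K}(C)=\{(v,\hat{\xi}):(v,\xi)\in K(C)\}\cong K(C).
\end{equation}
We can now read off Theorem B a).

\begin{thm}\label{Ba}
A connected Dirac manifold $(M,L)$ has a coisotropic embedding iff the
rank of $E:=L\cap TM$ is constant.
\end{thm}

\begin{proof}
Take $C=Q=M$, so that $K(C)=E$. If $E$ has constant rank, then $M$ is
pre-Poisson in $(T^*M,\hL)$ by eq.~\eqref{Khat}. By Thm.~\ref{Aa} it has a
thickening, and the inclusion of $M$ in it is a coisotropic embedding.

Conversely, for a coisotropic embedding the formula for $i^*L_{\Pi}$ gives
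\begin{equation}\label{E}
E=\sharp N^*M.
\end{equation}
The rank of $\sharp N^*M$ is lower semicontinuous and that of $L\cap TM$
is upper semicontinuous. So the rank of $E$ is locally constant, hence
constant. (Connectedness is used only here.)
\end{proof}

\begin{remark}\label{model}
Suppose that $E$ has constant rank, and let $R\subset T^*M$ be a
subbundle complementary to $E^{\circ}$, so that $R\cong E^*$. By
eq.~\eqref{hat}, the map $\kappa$ for $M\subset R$ is the natural
isomorphism $E\to R^*$. Hence $R$ is a thickening near $M$. This is the
model constructed in \cite{CZ}, following \cite{Go}.
\end{remark}

\section{Uniqueness of embeddings for Dirac manifolds}\label{duniq}

To obtain Theorem B b), we exhibit a given embedding and the model as two
thickenings of $M$ in the same ambient space.

\begin{thm}\label{Bb}
Let $(M,L)$ be a Dirac manifold for which $E=L\cap TM$ has constant rank
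$k$, and fix $R$ as in Remark \ref{model}. If $i\colon M\to(P,\Pi)$ is a
coisotropic embedding with $\dim P=\dim M+k$, then $P$ is neighborhood
equivalent to $R$.
\end{thm}

\begin{proof}
Since $M$ is coisotropic in $P$, we have
$K(M)=\{(\sharp\xi,\xi):\xi\in N^*M\}$ in $(P,L_{\Pi})$. The map
$\sharp\colon N^*M\to E$ is onto by eq.~\eqref{E}, hence bijective, as both
bundles have rank $k$.

Let $j\colon T^*P|_M\to T^*M$ be the restriction map, and choose a
subbundle $R'\subset T^*P|_M$ which $j$ maps isomorphically onto $R$. The
zero section $P$ and the total space of $R'$ are submanifolds of
$(T^*P,\hL_{\Pi})$ containing $M$. By eqs.~\eqref{hat} and \eqref{Khat},
their maps $\kappa$ are respectively
$$(\sharp\xi,\xi)\mapsto\xi\in N^*M\qquad\text{and}\qquad
(\sharp\xi,\xi)\mapsto\sharp\xi\in E\cong(R')^*.$$
Both are bijective. So near $M$ both $P$ and $R'$ are thickenings, and by
Thm.~\ref{Ab} they are neighborhood equivalent.

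It remains to identify their Poisson structures. The one on the zero
section is $\Pi$. On $T^*P|_M$ the projection to $P$ factors as
$i\circ p\circ j$, where $p\colon T^*M\to M$, and the tautological form of
$T^*P$ restricts to the pullback by $j$ of that of $T^*M$. Since
$i^*L_{\Pi}=L$, the pullback of $\hL_{\Pi}$ to $T^*P|_M$ is therefore
$j^*\hL$. Hence $j\colon R'\to R$ is a neighborhood equivalence.
\end{proof}

\end{document}
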